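\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{A near-logarithmic bound for the Gy\'arf\'as--Sumner conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gy\'arf\'as--Sumner conjecture predicts that excluding a fixed induced tree and a fixed clique keeps the chromatic number bounded. For such graphs with $n$ vertices and clique number $k$, Bierbaumer and Buci\'c recently obtained the bound $O((\log n)^{14k})$. We reduce this to $\log n\cdot(\log\log n)^{O(1)}$, by showing that these graphs have independent sets of size $n/(\log\log n)^{O(1)}$.
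\end{abstract}

\section{Introduction}

Which induced subgraphs must appear in a graph whose chromatic number is much larger than its clique number? Erd\H{o}s \cite{erdos} showed that girth and chromatic number can be large simultaneously, so only forests can be unavoidable. Gy\'arf\'as \cite{gyarfas75} and Sumner \cite{sumner} conjectured that all forests are. To be precise, call a graph \emph{$T$-free} if it has no induced copy of $T$. Their conjecture says that for every tree $T$ and every $k$, the $T$-free graphs $G$ with $\omega(G)\le k$ have bounded chromatic number. Every forest is an induced subgraph of a tree, so nothing is lost by considering only trees.

The conjecture is known for rather few trees. These include paths \cite{gyarfas87}, trees of radius two \cite{KP} and subdivided stars \cite{scott}; the survey \cite{survey} gives a full account. For an arbitrary tree, one can instead ask how slowly the chromatic number grows with the number of vertices $n$. Nguyen, Scott, and Seymour \cite{NSS} proved the bound $n^{o(1)}$. The best bound we are aware of is the recent one of Bierbaumer and Buci\'c \cite{BB},
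\[
\chi(G)\le C_{T,k}(\log n)^{14k}.
\]
They proposed making the exponent independent of $k$ as a next goal. We show that it can be taken to be $1+o(1)$.

\begin{thm}\label{thm:main}
For every tree $T$ and positive integer $k$ there is $C=C(T,k)$ such that every $T$-free graph $G$ with $n\ge 16$ vertices and $\omega(G)\le k$ satisfies
\[
\chi(G)\le \log n\cdot(\log\log n)^{C}.
\]
\end{thm}

The factor $\log n$ is the usual cost of coloring by repeatedly removing independent sets. For the independence number itself we replace the polylogarithmic loss of \cite{BB} by a power of the double logarithm.

\begin{thm}\label{thm:alpha}
For every tree $T$ and positive integer $k$ there is $C=C(T,k)$ such that, for all $\Delta\ge16$, every $T$-free graph $G$ with $\omega(G)\le k$ and maximum degree at most $\Delta$ satisfies
\[
\alpha(G)\ge \frac{|G|}{(\log\log \Delta)^{C}}.
\]
\end{thm}

This also bounds the fractional chromatic number $\chi_f$, for which a constant bound is known when $T$ is a multibroom \cite{NSS}.

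\begin{cor}\label{cor:frac}
Under the hypotheses of Theorem~\ref{thm:main}, we have $\chi_f(G)\le(\log\log n)^{C}$ for some $C=C(T,k)$.
\end{cor}

\subsection{Proof overview}

The argument of \cite{BB} works at a single degree scale, and selecting one of the roughly $\log\Delta$ possible scales is what costs logarithmic factors. We work at all scales at once. Every vertex $v$ gets its own scale $\theta(v)$, and an edge $uv$ gets weight $1/\max\{\theta(u),\theta(v)\}$. Informally, a set is sparse if the weight it spans is at most its size, and rich if it has no large sparse subset. For $\theta\equiv1$, being rich means having no large independent set.

We prove, by induction on a tree $F$, that every rich set contains an induced copy of $F$, even if each vertex $v$ may name $\theta(v)$ vertices which must not appear together with it. There are four steps.

\textbf{Step 1.} Passing to a random $p$-fraction of the vertices multiplies the total weight by $p^2$. We show that in a $T$-free graph with bounded clique number, a well chosen subset achieves $O(p^{2+\gamma})$ for some fixed $\gamma>0$. See Section~\ref{sec:sparse}.

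\textbf{Step 2.} Suppose the vertices of a rich set have ranks, with $O(\log\Delta)$ possible values. We find disjoint sets $W$ and $X$ with $W$ ranked above $X$, such that $W\cup X$ is still rich and the edges between $W$ and $X$ carry substantial weight. We pay only for the number of binary digits of a rank, which is $O(\log\log\Delta)$. See Section~\ref{sec:split}.

\textbf{Step 3.} The edges to $W$ define a new, larger scale on a substantial part of $X$. If that part is still rich at the new scale, then induction gives a copy of $F$ minus a leaf in it, and a suitable choice of forbidden pairs lets us find the missing leaf in $W$. So we may assume that $X$ has a large subset which is sparse at the new scale. See Section~\ref{sec:leaf}.

\textbf{Step 4.} In the remaining case we build a deep complete tree, one level at a time. We thin out the sparse set using Step 1, assign parents from $W$ to its vertices at random, and rank each vertex by the scale at which it received its parent. If the root of a subtree is above all its other vertices, then the parent of the root has no further neighbor in that subtree. By sparsity, several such subtrees with a common parent can be chosen with no edges between them. The resulting deeper tree has its root in $W$, so Step 2 allows the process to continue. See Section~\ref{sec:root}.

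Step 1 starts from the stationary $T$-indexed random walk, used as in \cite{BB}. The idea of packing many rooted trees whose roots are extreme in an ordering, so that a new vertex can attach only at the root, appears in work of Chudnovsky, Scott, Seymour, and Spirkl \cite{pure}. Other borrowed tools are credited where they are used.

\section{Proof}

\subsection{Preliminaries}

\textbf{Notation.} Graphs are finite and simple, and $|G|$ is the number of vertices of $G$. We write $\log$ for the logarithm in base $2$. A power of two means one of $1,2,4,\ldots$. The tree $T$ is fixed throughout, and $t=|T|$. We may assume that $t\ge2$.

\textbf{Scales.} A \emph{scale} on a set of vertices is a function $\theta$ with positive real values. We put $\theta(uv)=\max\{\theta(u),\theta(v)\}$ and call $1/\theta(uv)$ the \emph{$\theta$-weight} of the pair $uv$. For a graph $H$, we write $e_\theta(H)$ for the total $\theta$-weight of its edges. The \emph{$\theta$-degree} of a vertex in $H$ is the total $\theta$-weight of the edges of $H$ containing it. For vertex sets in the host graph $G$, we put $e_\theta(S)=e_\theta(G[S])$ and
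\[
\alpha_\theta(U)=\max_{S\subseteq U}\bigl(|S|-e_\theta(S)\bigr).
\]
This quantity is monotone in $U$, and serves as a weighted independence number.

\begin{lem}\label{lem:basic}
Let $\theta$ be a scale on $U\subseteq V(G)$ and let $M\ge1$.
\begin{enumerate}[label=(\alph*)]
\item $\alpha_\theta(U)\ge\alpha(G[U])$, with equality if $\theta\equiv1$.
\item Some $S\subseteq U$ satisfies $|S|\ge\alpha_\theta(U)$ and $e_\theta(S)\le|S|$.
\item If $S\subseteq U$ and $e_\theta(S)\le M|S|$, then $|S|\le4M\alpha_\theta(U)$.
\item $\alpha_{M\theta}(U)\le4M\alpha_\theta(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
Independent sets span no weight. When $\theta\equiv1$, deleting one end of each edge of $G[S]$ leaves an independent set of size at least $|S|-e_\theta(S)$. This gives (a). For (b), take a set attaining the maximum. For (c), keep each vertex of $S$ independently with probability $1/(2M)$. The resulting set $S'$ satisfies $\E[|S'|-e_\theta(S')]\ge|S|/(4M)$. For (d), apply (b) to $M\theta$ and then apply (c), using $e_\theta=Me_{M\theta}$.
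\end{proof}

The next lemma replaces degree regularization. It raises a given scale just enough to make all weighted degrees bounded. The proof is in the spirit of matrix scaling \cite{sinkhorn}.

\begin{lem}\label{lem:balance}
Let $H$ have maximum degree at most $\Delta$, and let $\varphi\ge1$ be a scale on $V(H)$. There are a scale $D$, whose values are powers of two, and a set $Z\subseteq V(H)$ such that
\begin{enumerate}[label=(\alph*)]
\item $\varphi(v)\le D(v)\le2\max\{\varphi(v),\Delta\}$ for every $v$;
\item all $D$-degrees in $H$ are at most $2$;
\item $|Z|\le4e_D(H)$, and all $\varphi$-degrees in $H-Z$ are at most $4$.
\end{enumerate}
\end{lem}

\begin{proof}
Minimize
\[
\sum_{v\in V(H)}y(v)-\sum_{uv\in E(H)}\ln\bigl(y(u)+y(v)\bigr)
\]
over all real functions $y\ge\varphi$. The minimum exists because the expression tends to infinity with $\max_v y(v)$. At a minimizer, let $Z=\{v:y(v)>\varphi(v)\}$. Differentiating in $y(v)$ gives
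\[
\sum_{u\in N_H(v)}\frac1{y(u)+y(v)}\le1,
\]
with equality for $v\in Z$. In particular, $y(v)\le\Delta$ for $v\in Z$.

Let $D(v)$ be the least power of two which is at least $y(v)$. Then (a) holds, and
\[
\frac{1}{2(y(u)+y(v))}\le\frac1{D(uv)}\le\frac{2}{y(u)+y(v)}.
\]
So all $D$-degrees are at most $2$, and those of vertices in $Z$ are at least $1/2$. The latter gives $|Z|\le4e_D(H)$. Outside $Z$ we have $D<2\varphi$, so the rest of (c) follows from (b).
\end{proof}

\subsection{From $T$-freeness to sparser subsets}\label{sec:sparse}

We first show that a weighted $T$-free graph has a cut which is substantially better than a random one. A random homomorphic copy of $T$ is never induced, and this forces the neighborhoods of nearby vertices to overlap. We turn these overlaps into a partition using the correlated sampling procedure of Broder, of Kleinberg and Tardos, and of Holenstein; see \cite{correlated}. Many vertices then send much of their weight into a single part, which we exploit with random signs. The last step is similar to the use of local colorings to bound the fractional chromatic number in \cite{KPS}.

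\begin{lem}\label{lem:cut}
For every $k\ge1$ and $0<\delta\le1$ there is $c=c(T,k,\delta)\in(0,1]$ with the following property. Let $H$ be a nonempty $T$-free graph with $\omega(H)\le k$. Let $\theta$ be a scale such that all $\theta$-degrees in $H$ are at most $1$ and $e_\theta(H)\ge\delta|H|$. Then some $g:V(H)\to[-1,1]$ satisfies
\[
\sum_{uv\in E(H)}\frac{g(u)g(v)}{\theta(uv)}\le-c|H|.
\]
\end{lem}

\begin{proof}
We use induction on $k$. For $k=1$ there is no such graph, so let $k\ge2$.

Delete vertices of current $\theta$-degree less than $\delta/2$, one at a time, for as long as possible. The remaining graph $H'$ has $e_\theta(H')\ge\delta|H|/2$. We set $g=0$ outside $H'$ and work in $H'$ from now on. Let $P(u,v)=1/\theta(uv)$ if $uv$ is an edge, and $P(u,v)=0$ otherwise. Put $r(v)=\sum_uP(v,u)$ and $R=\sum_vr(v)$. Then $\delta/2\le r(v)\le1$ and $|H'|\ge R\ge\delta|H|$.

Choose a random homomorphism $\phi:T\to H'$ as follows. Map a root of $T$ to $v$ with probability $r(v)/R$. Whenever a vertex has been mapped to $v$, map each of its children independently according to $P(v,\cdot)/r(v)$. A given homomorphism $\phi$ has probability
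\[
\frac1R\prod_{ab\in E(T)}P(\phi(a),\phi(b))\prod_{a\in V(T)}r(\phi(a))^{1-\deg_T(a)},
\]
whichever root is used. Hence every path of $T$, read in either direction, is mapped to a stationary random walk with transition probabilities $P(v,u)/r(v)$.

As $H'$ is $T$-free, some two distinct nonadjacent vertices of $T$ always have equal or adjacent images. Take a union bound over ordered pairs of vertices of $T$. We find $j\ge2$ such that, with probability at least $1/t^2$, the stationary walk $X_0,\ldots,X_j$ satisfies
\[
X_0=X_j,\qquad\text{or}\qquad X_0X_j\in E(H')\ \text{ and }\ \theta(X_0)\ge\theta(X_j).
\]
Write $o(u,v)=\sum_w\min\{P(u,w),P(v,w)\}$. Given $X_1,\ldots,X_j$, the vertex $X_0$ has distribution $P(X_1,\cdot)/r(X_1)$. Moreover, if $w$ is adjacent to $X_j$ and $\theta(w)\ge\theta(X_j)$, then $P(X_1,w)\le1/\theta(w)=P(X_j,w)$. Therefore
\begin{equation}\label{eq:overlap}
\frac1{t^2}\le\Prob(X_0=X_j)+\frac2\delta\,\E\,o(X_1,X_j).
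\end{equation}

Independently of the walk, take independent uniformly random points $(w_i,y_i)\in V(H')\times(0,1]$ for $i\ge1$. Label each vertex $v$ by the least $i$ with $y_i\le P(v,w_i)$, which exists almost surely. Write $u\equiv v$ if $u$ and $v$ have the same label. Considering the first point which labels at least one of $u,v$ gives
\[
\Prob(u\equiv v)=\frac{\sum_w\min\{P(u,w),P(v,w)\}}{\sum_w\max\{P(u,w),P(v,w)\}}\ge\frac{o(u,v)}2.
\]
All vertices with label $i$ are adjacent to $w_i$. So by \eqref{eq:overlap} we can fix a partition of $V(H')$, with every part contained in a neighborhood, for which
\[
\frac1{t^2}\le\Prob(X_0\equiv X_j)+\frac4\delta\,\Prob(X_1\equiv X_j).
\]
Let $\Pi(v)$ be the part containing $v$. Let $\Pi^*(v)$ be a part $\Pi$ maximizing $P(v,\Pi)=\sum_{u\in\Pi}P(v,u)$. Conditioning on $X_0,\ldots,X_{j-1}$ shows that both probabilities in the last display are at most $\frac1R\sum_vP(v,\Pi^*(v))$. Consequently
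\begin{equation}\label{eq:favorite}
\sum_vP(v,\Pi^*(v))\ge\kappa|H|,\qquad\text{where }\kappa=\frac{\delta^2}{5t^2}.
\end{equation}

Give the parts independent uniformly random signs $\xi(\Pi)\in\{-1,1\}$. Let $H''$ be the spanning subgraph of $H'$ consisting of the edges which lie inside parts.

Suppose first that $e_\theta(H'')\le\kappa^2|H|/4$. Put $g(v)=\frac12\bigl(\xi(\Pi(v))-\kappa\xi(\Pi^*(v))\bigr)$. Then
\[
4\E[g(u)g(v)]=\mathbf 1_{\Pi(u)=\Pi(v)}+\kappa^2\mathbf 1_{\Pi^*(u)=\Pi^*(v)}-\kappa\mathbf 1_{u\in\Pi^*(v)}-\kappa\mathbf 1_{v\in\Pi^*(u)}.
\]
Using \eqref{eq:favorite} and $e_\theta(H')\le|H|/2$, we obtain
\[
4\,\E\sum_{uv\in E(H')}P(u,v)g(u)g(v)\le\Bigl(\frac14+\frac12-1\Bigr)\kappa^2|H|.
\]
So some choice of signs makes the sum at most $-\kappa^2|H|/16$.

Now suppose that $e_\theta(H'')>\kappa^2|H|/4$. We have $\omega(H'')\le k-1$, and $H''$ is $T$-free because $T$ is connected. By induction there is a function $g_0$ whose sum over $E(H'')$ is at most $-c'|H'|\le-c'\delta|H|$, where $c'=c(T,k-1,\kappa^2/4)$. Put $g(v)=\xi(\Pi(v))g_0(v)$. Edges inside parts contribute as they did for $g_0$, and every other edge contributes zero in expectation. Thus $c=\min\{\kappa^2/16,c'\delta\}$ works in both cases.
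\end{proof}

A standard extremal choice converts this constant gain into a power saving.

\begin{lem}\label{lem:sparse}
For every $k$ there is $\gamma=\gamma(T,k)\in(0,1]$ with the following property. Let $G$ be $T$-free with $\omega(G)\le k$, let $\theta$ be a scale on a nonempty set $X\subseteq V(G)$ with $e_\theta(X)\le|X|$, and let $0<p\le1$. Then some $S\subseteq X$ satisfies
\[
|S|\ge p|X|\qquad\text{and}\qquad e_\theta(S)\le\frac2\gamma\,p^{2+\gamma}|X|.
\]
\end{lem}

\begin{proof}
Let $\gamma=c(T,k,1/6)$ and $\lambda=2p^{2+\gamma}|X|$. If $\lambda>|X|$, then $S=X$ works. Otherwise, choose a nonempty $S\subseteq X$ minimizing $(e_\theta(S)+\lambda)/|S|^{2+\gamma}$. Comparison with $X$ gives $\lambda/|S|^{2+\gamma}\le2|X|/|X|^{2+\gamma}$, so $|S|\ge p|X|$.

Put $e=e_\theta(S)$. We must show that $e\le\lambda/\gamma$, so we may assume that $e\ge\lambda$. By minimality, every $S'\subseteq S$ satisfies
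\begin{equation}\label{eq:minimal}
e_\theta(S')+\lambda\ge(e+\lambda)\bigl(|S'|/|S|\bigr)^{2+\gamma}.
\end{equation}
Taking $S'=S\setminus\{v\}$ shows that all $\theta$-degrees in $G[S]$ are at most $3(e+\lambda)/|S|\le6e/|S|$. So Lemma~\ref{lem:cut} applies to $G[S]$ with the scale $(6e/|S|)\theta$ and $\delta=1/6$. It gives $g:S\to[-1,1]$ with
\[
\sum_{uv\in E(G[S])}\frac{g(u)g(v)}{\theta(uv)}\le-6\gamma e.
\]
Independently put each $v\in S$ in $S_1$ with probability $(1+g(v))/2$, and in $S_2$ otherwise. The ends of an edge $uv$ land in the same set with probability $(1+g(u)g(v))/2$. Hence some outcome has $e_\theta(S_1)+e_\theta(S_2)\le(1-6\gamma)e/2$. On the other hand, \eqref{eq:minimal} and convexity give
\[
e_\theta(S_1)+e_\theta(S_2)+2\lambda\ge2^{-1-\gamma}e\ge(1-\gamma)e/2.
\]
Thus $2\lambda\ge5\gamma e/2$, which suffices.
\end{proof}

\subsection{From a ranking to a heavy split}\label{sec:split}

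From here until the end of Section~\ref{sec:root}, we fix a $T$-free graph $G$ with $\omega(G)\le k$ and maximum degree at most $\Delta$, where $\Delta\ge16$. We put $s=\lceil\log(2\log\Delta+3)\rceil$ and fix a number $Q$ such that
\begin{equation}\label{eq:Q}
Q\ge32(s+1),\qquad\text{and}\qquad\alpha(G[Y])\ge|Y|/Q\ \text{ whenever $Y\subseteq N_G(v)$ for some $v$.}
\end{equation}
The second condition will come from induction on $k$. All our losses will be powers of $Q$.

\begin{defn*}
A \emph{ranking} of $U\subseteq V(G)$ is a partition of $U$ into independent sets, called \emph{cells}, together with a \emph{rank} in $\{0,\ldots,2^s-1\}$ for each cell. Vertices inherit the ranks of their cells. A vertex $w$ is \emph{above} a vertex $x$ if they lie in different cells and the rank of $w$ is at least that of $x$.
\end{defn*}

Different cells may have the same rank, in which case their vertices are above one another. To prove the next lemma, we classify edges by the first binary digit at which the ranks of their ends differ, as in Valiant's depth reduction argument \cite{valiant}. We stop at the first digit which carries substantial weight.

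\begin{lem}\label{lem:split}
Let $U\subseteq V(G)$ be a nonempty set with a ranking and a scale $1\le\theta\le\Delta$. Suppose that $A\ge1$, $0<\eps<1/(AQ)$ and $\alpha_\theta(U)\le\eps|U|$. Then there are disjoint sets $W,X\subseteq U$ with nonempty union $J$, and a scale $D$ on $J$, such that
\begin{enumerate}[label=(\roman*)]
\item the values of $D$ are powers of two, and $A\theta\le D\le4\Delta^2$;
\item the bipartite graph $B$ of all edges of $G$ between $W$ and $X$ has all $D$-degrees at most $2$, and $e_D(B)\ge|J|/Q$;
\item every vertex of $W$ is above every vertex of $X$;
\item $\alpha_\theta(J)\le AQ^2\eps|J|$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\alpha_\theta(U)\ge|U|/(\Delta+1)$, we have $A<1/\eps\le\Delta+1$.

Write the ranks with $s$ binary digits, the most significant first. For $1\le i\le s$, let $H_i$ be the graph on $U$ formed by the edges of $G$ whose ends have ranks first differing at digit $i$. Let $H_{s+1}$ be formed by the edges whose ends have equal ranks. Put $\mu=1/(8(s+1))$ and $U_1=U$.

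For $i=1,\ldots,s+1$ in turn, apply Lemma~\ref{lem:balance} to $H_i[U_i]$ with $\varphi=A\theta$, obtaining $D_i$ and $Z_i$. If $e_{D_i}(H_i[U_i])\ge\mu|U|$, we stop. Otherwise, put $U_{i+1}=U_i\setminus Z_i$. In that case $|Z_i|\le4\mu|U|$, and all $\theta$-degrees in $H_i[U_{i+1}]$ are at most $4A$.

If we never stop, then $|U_{s+2}|\ge|U|/2$ and $e_\theta(U_{s+2})\le2A(s+1)|U_{s+2}|$. Lemma~\ref{lem:basic}(c) then gives $|U|/2\le8A(s+1)\eps|U|<|U|/4$, a contradiction. So we stop at some step $i$. Put $D=D_i$. Then (i) holds, since $D\le2A\Delta\le4\Delta^2$.

Partition $U_i$ into nonempty sets $J_1,J_2,\ldots$ according to the first $i-1$ digits of the rank. By Lemma~\ref{lem:basic}(b), choose $S_j\subseteq J_j$ with $|S_j|\ge\alpha_\theta(J_j)$ and $e_\theta(S_j)\le|S_j|$. Edges between different sets $J_j$ belong to $H_1,\ldots,H_{i-1}$. Hence $S=\bigcup_jS_j$ satisfies $e_\theta(S)\le(1+2As)|S|\le3As|S|$, and Lemma~\ref{lem:basic}(c) gives
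\[
\sum_j\alpha_\theta(J_j)\le|S|\le12As\eps|U|.
\]
Every edge of $H_i[U_i]$ lies inside some $J_j$, and these edges have total $D$-weight at least $\mu|U|$. By averaging, some $J=J_j$ satisfies
\[
e_D(H_i[J])\ge\frac\mu2|J|+\frac{\mu}{24As\eps}\,\alpha_\theta(J).
\]
The left side is at most $|J|$. So $\alpha_\theta(J)\le192As(s+1)\eps|J|$, which implies (iv).

If $i\le s$, let $W$ and $X$ consist of the vertices of $J$ whose $i$th digit is $1$ and $0$, respectively. Then $B=H_i[J]$. If $i=s+1$, then all vertices of $J$ have the same rank and $H_i[J]=G[J]$. In this case, independently assign the intersection of each cell with $J$ to $W$ or $X$ uniformly at random. Cells are independent sets, so some outcome puts at least half the weight of $G[J]$ into $B$. In both cases (iii) holds, $B$ is a subgraph of $H_i[U_i]$, and $e_D(B)\ge\mu|J|/4\ge|J|/Q$.
\end{proof}

\subsection{Failure to add a leaf gives a large sparse set}\label{sec:leaf}

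We now formulate the statement which will be proved by induction on the tree.

\begin{defn*}
Let $\theta\ge1$ be a scale on $U\subseteq V(G)$. A \emph{$\theta$-conflict system} on $U$ assigns to each $v\in U$ a set $\Phi(v)\subseteq U\setminus\{v\}$ with $|\Phi(v)|\le\theta(v)$. Two vertices $u,v$ are \emph{in conflict} if $u\in\Phi(v)$ or $v\in\Phi(u)$. A copy of a tree in $G[U]$ is \emph{clean} if it is induced and no two of its vertices are in conflict.

A tree $F$ is \emph{$\delta$-forced} if the following holds. For every nonempty $U\subseteq V(G)$, every scale $\theta\ge1$ on $U$ with $\alpha_\theta(U)\le\delta|U|$, and every $\theta$-conflict system on $U$, there is a clean copy of $F$ in $G[U]$.
\end{defn*}

Scales, rankings and conflict systems restrict to subsets in the obvious way. Suppose that we have disjoint sets $W,X$ and a conflict system on their union. We call $w\in W$ and $x\in X$ \emph{linked} if they are adjacent or in conflict. We call $wx$ a \emph{usable edge} if they are adjacent and not in conflict.

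\begin{lem}\label{lem:leaf}
Let $F$ be a tree with $2\le|F|\le t$, let $F'$ be obtained from $F$ by deleting a leaf, and suppose that $F'$ is $\delta$-forced. Let $W,X,J,D$ satisfy properties (i) and (ii) of Lemma~\ref{lem:split} for some $A\ge12Q$ and some scale $\theta\ge1$. Let $\Phi$ be a $\theta$-conflict system on $J$ for which $G[J]$ has no clean copy of $F$.

Then there are a set $X_1\subseteq X$ and a scale $\ell\ge D$ on $X_1$ such that
\[
|X_1|\ge\frac{\delta|J|}{2^{11}tQ^2},\qquad e_\ell(X_1)\le|X_1|,
\]
and the following hold for every $x\in X_1$.
\begin{enumerate}[label=(\alph*)]
\item The linked pairs $wx$ have total $D$-weight at most $3$.
\item The usable edges $wx$ with $D(wx)\ge\ell(x)$ have total $D$-weight at least $1/(4Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, weight means $D$-weight. The conflicting pairs in $J$ have total weight at most $\sum_{v\in J}\theta(v)/D(v)\le|J|/A$. Let $X'$ be the set of $x\in X$ whose conflicts with $W$ have total weight at most $1$ and whose usable edges have total weight at least $1/(2Q)$. Every $x\in X'$ satisfies (a).

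At most $|J|/A$ vertices of $X$ fail the first condition, and each has $D$-degree at most $2$ in $B$. So the usable edges meeting $X'$ have total weight at least
\[
\frac{|J|}Q-\frac{|J|}A-\frac{2|J|}A-\frac{|J|}{2Q}\ge\frac{|J|}{4Q}.
\]
It follows that $|X'|\ge|J|/(8Q)$.

For $x\in X'$, let $\ell(x)$ be the least power of two such that the usable edges $wx$ with $D(wx)\le\ell(x)$ have total weight at least $1/(4Q)$. Then $\ell(x)\ge D(x)$, and (b) follows from minimality. Let $\pi_x$ be the probability distribution on the ends $w$ of these edges which is proportional to their weights. Thus $\pi_x(w)\le4Q/D(wx)$, and so
\begin{equation}\label{eq:load}
\sum_{x\in X'}\pi_x(w)\le8Q\qquad\text{for every }w\in W.
\end{equation}

We will declare $x$ and $u$ to be in conflict whenever a vertex drawn from $\pi_x$ is too likely to be linked to $u$. For $v\in J$, let $\Lambda(v)$ consist of the vertices $u$ on the other side of $B$ such that either $u\in\Phi(v)$, or $u$ is adjacent to $v$ and $D(u)\le D(v)$. Then $|\Lambda(v)|\le\theta(v)+2D(v)\le3D(v)$. If $w$ and $u$ are linked, then $u\in\Lambda(w)$ or $w\in\Lambda(u)$. For $x,u\in X'$, define
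\begin{align*}
\Phi_1(x)&=\bigl\{v\in X'\setminus\{x\}:\ \pi_x(\{w:v\in\Lambda(w)\})\ge1/(2t)\bigr\},\\
\Phi_2(u)&=\bigl\{v\in X'\setminus\{u\}:\ \pi_v(\Lambda(u))\ge1/(2t)\bigr\}.
\end{align*}
Every $w$ in the support of $\pi_x$ has $|\Lambda(w)|\le3\ell(x)$, so $|\Phi_1(x)|\le6t\ell(x)$. By \eqref{eq:load}, we have $\sum_v\pi_v(\Lambda(u))\le24QD(u)$, so $|\Phi_2(u)|\le48tQ\ell(u)$. Therefore
\[
\Phi'(v)=(\Phi(v)\cap X')\cup\Phi_1(v)\cup\Phi_2(v)
\]
defines a $K\ell$-conflict system on $X'$, where $K=64tQ$.

Suppose that $\alpha_{K\ell}(X')\le\delta|X'|$. Since $F'$ is $\delta$-forced, $G[X']$ contains a copy of $F'$ which is clean for $\Phi'$. Let $x$ be the vertex of this copy at which the leaf is missing, and draw $w$ from $\pi_x$. Every other vertex $u$ of the copy satisfies $u\notin\Phi_1(x)$ and $x\notin\Phi_2(u)$. So $u$ is linked to $w$ with probability less than $1/t$. Hence there is a usable edge $wx$ such that $w$ is linked to no other vertex of the copy. Adding $w$ produces a copy of $F$ which is clean for $\Phi$, a contradiction.

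Thus $\alpha_{K\ell}(X')>\delta|X'|$. By Lemma~\ref{lem:basic}(d),
\[
\alpha_\ell(X')\ge\frac{\delta|X'|}{4K}\ge\frac{\delta|J|}{2^{11}tQ^2},
\]
and Lemma~\ref{lem:basic}(b) supplies $X_1$.
\end{proof}

\subsection{Using the sparse set to add a root}\label{sec:root}

The previous proof tried to add a leaf along an edge $wx$ with $D(wx)\le\ell(x)$. We now use the edges with $D(wx)\ge\ell(x)$ to add a root, which completes the inductive step.

\begin{lem}\label{lem:step}
Let $F$ be a tree with $2\le|F|\le t$, and let $F'$ be obtained from $F$ by deleting a leaf. If $F'$ is $Q^{-a}$-forced for some $a\ge0$, then $F$ is $Q^{-b}$-forced for some $b\ge0$ depending only on $T$, $k$ and $a$.
\end{lem}

\begin{proof}
Let $T_0$ be a single vertex. Let $T_r$ be the rooted tree obtained by joining a new root to the roots of $t$ disjoint copies of $T_{r-1}$. Then $F$ is an induced subgraph of $T_t$. With $\gamma$ from Lemma~\ref{lem:sparse}, put
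\[
\sigma=\frac{Q^{-a}}{2^{11}tQ^2},\qquad
\beta=\frac1{192|T_t|Q^2},\qquad
p=\Bigl(\frac{\gamma\sigma\beta^2}{16t^2}\Bigr)^{1/\gamma},\qquad
A=\frac{12Qt^2}{p\sigma\beta^2},\qquad
\eps_r=\Bigl(\frac{p\sigma}{192AQ^4}\Bigr)^r.
\]
Since $Q\ge2$, we can choose $b=b(T,k,a)$ with $Q^{-b}\le\eps_t/8$.

Suppose that $F$ is not $Q^{-b}$-forced, and let $U_0$, $\theta$ and $\Phi$ witness this. The set $S$ of vertices $v\in U_0$ with $\theta(v)>\Delta$ has $e_\theta(S)\le|S|$. So $|S|\le4\alpha_\theta(U_0)\le|U_0|/2$. The set $U^*=U_0\setminus S$ is therefore nonempty and satisfies $\alpha_\theta(U^*)\le\eps_t|U^*|$. Also $1\le\theta\le\Delta$ on $U^*$, and $G[U^*]$ has no clean copy of $F$.

Given a ranking, call a copy of $T_r$ \emph{good} if it is clean and its root is above all its other vertices.

\begin{claim*}
Let $0\le r\le t$, and let $U\subseteq U^*$ be nonempty with $\alpha_\theta(U)\le\eps_r|U|$. Then for every ranking of $U$, there is a good copy of $T_r$ in $G[U]$.
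\end{claim*}

Apply the claim with $r=t$ to $U^*$, using singleton cells of rank $0$. This gives a clean copy of $T_t$, and hence of $F$, which is a contradiction. So it remains to prove the claim. We use induction on $r$. Any vertex will do for $r=0$, so let $r\ge1$.

\medskip
\textbf{Finding a very sparse set.} Since $\eps_r<1/(AQ)$, Lemma~\ref{lem:split} applies to $U$ and gives $W,X,J,D$. Lemma~\ref{lem:leaf} then gives $X_1$ and $\ell$, with $|X_1|\ge\sigma|J|$. By Lemma~\ref{lem:sparse}, there is $X_2\subseteq X_1$ with $|X_2|\ge p|X_1|\ge p\sigma|J|$ and
\[
e_\ell(X_2)\le\frac2\gamma p^{2+\gamma}|X_1|\le\frac{2p^\gamma}{\gamma\sigma}\cdot\frac{|X_2|^2}{|J|}=\frac{\beta^2}{8t^2}\cdot\frac{|X_2|^2}{|J|}.
\]
Call an ordered pair $(u,v)\in X_2^2$ \emph{bad} if $u$ and $v$ are equal, adjacent or in conflict. Since $\ell\ge A\theta\ge A$, the equal pairs have total $\ell$-weight at most $|X_2|/A$, and the conflicting ordered pairs have total $\ell$-weight at most $2|X_2|/A$. By the choice of $A$ and the bound $|X_2|\ge p\sigma|J|$, we get
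\begin{equation}\label{eq:bad}
\sum_{(u,v)\text{ bad}}\frac1{\ell(uv)}\le2e_\ell(X_2)+\frac{3|X_2|}A\le\frac{\beta^2}{2t^2}\cdot\frac{|X_2|^2}{|J|}.
\end{equation}

\textbf{Choosing a new ranking.} A \emph{token} is a pair $(w,d)$, where $w\in W$ and $d$ is a power of two with $D(w)\le d\le4\Delta^2$. It \emph{hits} $x\in X_2$ if $w$ is linked to $x$ and $d\ge D(x)$. Select each token $(w,d)$ independently with probability $1/(12d)$. By Lemma~\ref{lem:leaf}(a), the expected number of selected tokens hitting a given $x$ is at most
\begin{equation}\label{eq:hits}
\sum_{w\text{ linked to }x}\frac{2}{12D(wx)}\le\frac12.
\end{equation}
A selected token $(w,d)$ \emph{owns} $x$ if $wx$ is usable, $d\ge\ell(x)$, and $(w,d)$ is the only selected token hitting $x$.

For each usable edge $wx$ with $D(wx)\ge\ell(x)$, independence and \eqref{eq:hits} show that $(w,D(wx))$ owns $x$ with probability at least $1/(24D(wx))$. These events are disjoint for different $w$. So by Lemma~\ref{lem:leaf}(b), every $x\in X_2$ is owned with probability at least $1/(96Q)$.

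The vertices owned by a token $(w,d)$ lie in $N_G(w)$. By \eqref{eq:Q}, we can choose an independent set containing at least a $1/Q$ fraction of them. Make this set a cell of rank $\log d$, which is allowed because $\log d\le2\log\Delta+2\le2^s-1$. This defines a random set $Y\subseteq X_2$ with a new ranking, and
\[
\E|Y|\ge\frac{|X_2|}{96Q^2}.
\]
Here and below, all arbitrary choices are made by a fixed rule, so that they are determined by the selected tokens.

\medskip
\textbf{Packing smaller trees.} Let $\mathcal K$ be a maximal family of vertex-disjoint copies of $T_{r-1}$ in $G[Y]$ which are good for the new ranking. Let $Y'$ be the set of vertices of $Y$ not covered by $\mathcal K$. By induction, either $Y'$ is empty or $\alpha_\theta(Y')>\eps_{r-1}|Y'|$. In either case, Lemma~\ref{lem:split}(iv) gives
\[
|Y'|\le\frac{\alpha_\theta(J)}{\eps_{r-1}}\le\frac{AQ^2\eps_r}{\eps_{r-1}}|J|=\frac{p\sigma|J|}{192Q^2}\le\frac{|X_2|}{192Q^2}.
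\]
Every copy has at most $|T_t|$ vertices, so $\E|\mathcal K|\ge\beta|X_2|$.

Let $K\in\mathcal K$, and let $(w,d)$ own its root. We call $w$ the \emph{parent} of $K$. Any other vertex $u$ of $K$ is owned by a different token $(w',d')$ with $d'\le d$, because $K$ is good. Hence $D(u)\le\ell(u)\le d'\le d$. If $w$ were linked to $u$, then $(w,d)$ would be a second selected token hitting $u$, which is impossible. We have shown the following.
\begin{enumerate}[label=(P\arabic*)]
\item The parent $w$ is joined to the root of $K$ by a usable edge, and is linked to no other vertex of $K$.
\item Every vertex $u$ of $K$, including the root, satisfies $\ell(u)\le d$.
\end{enumerate}

\textbf{Joining trees at a common parent.} For $w\in W$, let $m(w)$ be the expected number of members of $\mathcal K$ with parent $w$. For $u\in X_2$, let $m(w,u)$ be the probability that $u$ lies in such a member. The members of $\mathcal K$ are disjoint, so $\sum_wm(w,u)\le1$. By (P2), $m(w,u)$ is at most the probability that some token $(w,d)$ with $d\ge\ell(u)$ is selected. So $m(w,u)\le1/\ell(u)$. These two bounds give
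\[
\sum_{w\in W}m(w,u)m(w,v)\le\frac1{\ell(uv)}\qquad\text{for all }u,v\in X_2.
\]
By Cauchy--Schwarz,
\[
\sum_{w\in W}m(w)^2\ge\frac{(\E|\mathcal K|)^2}{|W|}\ge\frac{\beta^2|X_2|^2}{|J|}.
\]
Comparing the last two displays with \eqref{eq:bad}, we find $w\in W$ such that
\begin{equation}\label{eq:parent}
\sum_{(u,v)\text{ bad}}m(w,u)m(w,v)<\frac{m(w)^2}{t^2}.
\end{equation}
In particular, $m(w)>0$. Consider the distribution on rooted copies of $T_{r-1}$ which gives $K$ probability
\[
\frac{\Prob(K\in\mathcal K\text{ and $K$ has parent }w)}{m(w)}.
\]
A copy drawn from it contains $u$ with probability $m(w,u)/m(w)$. Draw $K_1,\ldots,K_t$ independently. By \eqref{eq:parent} and a union bound, with positive probability there is no bad pair $(u,v)$ with $u\in K_i$, $v\in K_j$ and $i<j$.

Fix such a choice. The copies may come from different selections of tokens, but each is clean and satisfies (P1) for $w$, and neither property refers to the tokens. They are pairwise disjoint, with no edges or conflicts between them. Together with $w$, they therefore form a clean copy of $T_r$. Its root lies in $W$ and its other vertices lie in $X$. By Lemma~\ref{lem:split}(iii), it is good for the original ranking of $U$. This proves the claim and the lemma.
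\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
We use induction on $k$. For $k=1$ the graph has no edges. Let $k\ge2$, let $G$ be a nonempty graph as in the theorem, and put
\[
Q=(\log\log\Delta)^{\max\{8,\,C(T,k-1)\}}.
\]
Since $\log\log\Delta\ge2$ and $s\le\log\log\Delta+3$, we have $32(s+1)\le96\log\log\Delta\le Q$. Neighborhoods in $G$ have clique number at most $k-1$, so induction gives the other condition in \eqref{eq:Q}.

The one-vertex tree is $1$-forced. Build $T$ by adding one leaf at a time, applying Lemma~\ref{lem:step} at each step. We find that $T$ is $Q^{-b}$-forced for some $b=b(T,k)$. Now take $U=V(G)$, $\theta\equiv1$ and the empty conflict system. As $G$ is $T$-free, we must have $\alpha(G)=\alpha_\theta(U)>Q^{-b}|G|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\rho=(\log\log n)^C$, with $C\ge0$ from Theorem~\ref{thm:alpha}. Every induced subgraph $H$ of $G$ has an independent set of size at least $|H|/\rho$. Repeatedly give a new color to a largest independent set among the uncolored vertices. After $\lceil\rho\log n\rceil$ rounds, at most $ne^{-\log n}<1$ vertices remain. So $\chi(G)\le2\rho\log n\le\log n\cdot(\log\log n)^{C+1}$.
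\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:frac}]
Let $T^+$ be obtained from $T$ by attaching a new leaf to every vertex. No two vertices of $T^+$ have the same neighborhood.

Let $f:V(G)\to[0,1]$ have total weight $1$. Form $G'$ by replacing each vertex $v$ with an independent set of $\lfloor2nf(v)\rfloor$ clones, where clones of $u$ and $v$ are adjacent exactly when $uv\in E(G)$. Then $n\le|G'|\le2n$ and $\omega(G')\le k$. An induced copy of $T^+$ in $G'$ cannot use two clones of one vertex, so it would give an induced copy of $T$ in $G$. Thus $G'$ is $T^+$-free.

By Theorem~\ref{thm:alpha}, $G'$ has an independent set of size at least $n/\rho$, where $\rho=(\log\log2n)^{C(T^+,k)}$. The corresponding independent set in $G$ has $f$-weight at least $1/(2\rho)$. Since $f$ was arbitrary, linear programming duality gives $\chi_f(G)\le2\rho$. This has the required form, because $\log\log2n\le(\log\log n)^2$.
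\end{proof}

\section{Concluding remarks}

We have not proved that $T$-free graphs with bounded clique number have independent sets of linear size, as the Gy\'arf\'as--Sumner conjecture predicts. The dependence on $\Delta$ enters our argument only through the requirement $Q\ge32(s+1)$, which pays for choosing a digit in Lemma~\ref{lem:split}. Every other loss is a power of $Q$ depending only on $T$ and $k$. We did not try to optimize these powers.

The double logarithm is a real obstacle for a closely related problem. Nguyen, Scott, and Seymour \cite{NSSsub} proved that excluding all induced subdivisions of a fixed clique gives independent sets of size $n/(\log n)^{O(1)}$. As they point out, a construction of Walczak \cite{walczak} gives triangle-free graphs of this kind with independence number $O(n/\log\log n)$. So a linear bound for trees would need an argument with no counterpart for subdivisions. Independent sets in the broader setting of degree-bounded graphs are studied in a recent preprint of Tomon \cite{tomon}.

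Finally, it would be interesting to prove that $\chi(G)=o(\log n)$ in the setting of Theorem~\ref{thm:main}. A bound on the fractional chromatic number cannot give this by itself, since shift graphs have fractional chromatic number at most $4$ and chromatic number of order $\log n$.

\subsection*{Statement on the use of AI}
The proofs and the text of this paper were produced by an AI system.

\end{document}
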